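\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\makeatletter \@addtoreset{equation}{section}\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\m}{\underline{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{\bf Factorization of the Berezin transform on the quantum unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}\begin{minipage}[t]{4.6in}\small{ABSTRACT: We give a short
proof of the theorem of Shklyarov and Zhang which expresses the $q$-Berezin
transform on the quantum unit ball through the $q$-Laplace-Beltrami operator.
Directly from its definition, the transform is a scalar multiple of an ordered
product of four $q$-exponentials. Three commutations show that this product
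satisfies a first order $q$-difference equation, and iterating the equation
gives the theorem. No quantum group action is used. The resulting formula
holds on the whole $L^2$-space of the ball, and contains both the
$q$-Unterberger-Upmeier formula and the asymptotic expansion.}
\end{minipage}
\end{center}

\section{Introduction}

The Berezin transform on a bounded symmetric domain is a function of the
invariant differential operators. This goes back to Berezin \cite{B}; see
Peetre \cite{P} for the ball, and Unterberger and Upmeier \cite{UU} for the
general case. On the quantum disk, weighted Bergman spaces were introduced by
Klimek and Lesniewski \cite{KL}. Shklyarov, Sinel'shchikov and Vaksman
\cite{SSV} then constructed a $q$-Berezin transform and expanded it in
polynomials of the invariant Laplacian.

Shklyarov and Zhang \cite{SZ} carried the theory over to the quantum ball in
$\mathbb{C}^n$. Their main theorem \cite[Proposition 5.1]{SZ} says that the
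radial part of the $q$-Berezin transform $B_{q,\alpha}$ is a bounded
self-adjoint function of the radial part of the $q$-Laplace-Beltrami operator
$\Delta_{n,q}$, and computes this function. A companion statement
\cite[Proposition 5.5]{SZ} expands $B_{q,\alpha}f$, for every finite function
$f$, in polynomials of $\Delta_{n,q}$.

The proof in \cite{SZ}, the only one we know for $n>1$, rests on the quantum
group $U_q\mathfrak{su}_{n,1}$. It uses the invariance of the integral and of
the $q$-trace, the unitarity of the holomorphic discrete series, and the
cyclicity of a distinguished finite function. With these tools the radial part
of $B_{q,\alpha}$ is written as a double series. One then has to check that
the series commutes with a Jacobi matrix, and to identify the resulting
function by spectral theory. The earlier proof of the expansion on the disk
\cite{SSV} also goes through invariance, cyclicity and the spherical
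transform.

The purpose of this paper is to show that these steps can be dispensed with.
We use the fact that holomorphic polynomials can be multiplied by the
coordinates from the right as well as from the left. This yields four explicit
contractions $X,Y,U,V$ of the space of square integrable functions, and
unwinding the definitions gives
$$B_{q,\alpha}=\mathrm{const}\cdot F(s),\qquad
F(s)=E(sY)E(sU)E(sV)E(sX),\qquad s=q^{n+2+2\alpha},$$
where $E$ is the $q$-exponential. The sum $J=X+Y+U+V$ is the Laplacian up to
an affine change. Pushing $1-sJ+s^2$ through the factors of $F(s)$, we find
\begin{equation}\label{intro}
(1-sJ+s^2)F(s)=F(q^2s).
\end{equation}
Since $F(0)=1$, this determines $B_{q,\alpha}$ as a function of $J$.

Several ingredients have precedents. Equation (\ref{intro}) is a $q$-analogue
of the classical recursion which obtains $B_{\alpha+1}$ from $B_\alpha$ by
means of the Laplacian; see Ahern, Flores and Rudin \cite{AFR} for the ball,
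and \cite{DDO} for a recent extension to higher rank based on \cite{UU}.
Products of $q$-exponentials of raising and lowering operators are a standard
tool in the theory of $q$-special functions \cite{FLV}. Baxter operators of
$q$-Toda chains are likewise products of quantum dilogarithms obeying
difference equations \cite{SS}. The description of functions on the ball as
matrices is known \cite{SZ,KW}, and so is the Hilbert-Schmidt form of the
$L^2$-norm \cite[Section 4]{SSV}. Our contribution is the factorization of
$B_{q,\alpha}$ and the derivation of the theorem from it.

The paper is arranged as follows. Section \ref{s2} contains the definitions.
In Section \ref{s3} we introduce the four operators and factorize the
transform. In Section \ref{s4} we prove (\ref{intro}) and solve it. Up to that
point the only identity we quote is the $q$-binomial theorem. Section \ref{s5}
rewrites the solution in the two forms stated in \cite{SZ}. Those statements
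are phrased in terms of Al-Salam-Chihara polynomials, whose textbook
properties serve there as a dictionary. We take definitions from \cite{SZ},
but none of its lemmas.

\medskip

Throughout, $0<q<1$ and $\alpha>-1$ (in \cite{SZ}, $\alpha>0$). We put
$$p=q^2,\qquad h=\log q^{-2},\qquad t=q^{2\alpha},\qquad s=q^{n+2}t,$$
so that $pt=sq^{-n}<1$ and $p^{n+1}t=sq^n$. For $0\le k\le\infty$ we abbreviate
$(a)_k=\prod_{j<k}(1-ap^j)$, where $j$ starts from $0$. The $q$-binomial
theorem \cite[Section 1.3]{GR} and its case $b=0$ read, for $|x|<1$,
\begin{equation}\label{binom}
\sum_{k\ge0}\frac{(b)_k}{(p)_k}x^k=\frac{(bx)_\infty}{(x)_\infty},\qquad
E(x):=\sum_{k\ge0}\frac{x^k}{(p)_k}=\frac1{(x)_\infty}.
\end{equation}
In particular $(1-x)E(x)=E(px)$. If $A$ is an operator with $\|A\|<1$, then
$E(A)$ is a norm convergent series, with inverse $(A)_\infty$. For a
multi-index $\m\in\mathbb{Z}_{\ge0}^n$ we write $|\m|=m_1+\ldots+m_n$ and
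$\mathbf{z}^{\m}=z_n^{m_n}\cdots z_1^{m_1}$, and $\varepsilon_i$ is the $i$-th
unit multi-index.

\section{Function theory in the quantum ball in matrix form}\label{s2}

This section records the definitions of \cite{SZ}, written in the Fock
representation. A general reference for the subject is \cite{V}.

\subsection{Finite functions and distributions}

Let $H$ be the algebra of holomorphic polynomials. It is generated by
$z_1,\ldots,z_n$ with the relations $z_iz_j=qz_jz_i$, $i<j$. Give $H$ the scalar
product $\langle\cdot,\cdot\rangle$ for which the vectors
$$v_{\m}=\mathbf{z}^{\m}\big/\sqrt{(p)_{m_1}\cdots(p)_{m_n}}$$
form an orthonormal basis. Left multiplication by $\psi\in H$ is denoted by
$L_\psi$. It is bounded, because
$$L_{z_i}v_{\m}=q^{m_{i+1}+\ldots+m_n}\sqrt{1-p^{m_i+1}}\;v_{\m+\varepsilon_i}.$$
The assignment $z_i\mapsto L_{z_i}$, $z_i^*\mapsto L_{z_i}^*$ is the Fock
representation \cite{PW} of the polynomial algebra on the quantum
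$\mathbb{C}^n$. The element $y=1-\sum_iz_iz_i^*$ acts by
$yv_{\m}=p^{|\m|}v_{\m}$.

The space $\D'$ of {\it distributions} consists of all matrices in the basis
$\{v_{\m}\}$, with entrywise convergence. The space $\D$ of {\it finite
functions} consists of the matrices with finitely many non-zero entries. The
{\it radial} distributions are the functions of $y$, that is, the series
$\sum c_kf_k$, where $f_k$ is the orthogonal projection onto the homogeneous
polynomials of degree $k$.

\subsection{Integrals}

Define a diagonal matrix $W$ by
$Wv_{\m}=p^{-nm_1-(n-1)m_2-\ldots-m_n}v_{\m}$. The invariant and the weighted
integrals are
\begin{equation}\label{ints}
\int g\,d\nu_q=(p)_n\tr(gW),\qquad
\int g\,dm_{\alpha,q}=(pt)_n\tr(gy^{\alpha+n+1}W).
\end{equation}
The first is a finite sum when $g$ is a product of a distribution and a finite
function, and it gives a non-degenerate pairing of $\D'$ with $\D$. The second
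converges absolutely for bounded $g$, since the eigenvalues
$\prod_i(p^it)^{m_i}$ of $y^{\alpha+n+1}W$ are summable.

Let $L^2(d\nu_q)\subset\D'$ be the completion of $\D$ for the scalar product
$(f,g)=\int g^*f\,d\nu_q$. The matrix units form an orthogonal basis of it,
and $\|f\|^2=(p)_n\|fW^{1/2}\|_{\rm HS}^2$. Convergence in $L^2(d\nu_q)$
implies convergence in $\D'$. The closed subspace of radial elements is
denoted by $\mathcal{L}^2_{n,q}$.

\subsection{$q$-Berezin transform and $q$-Laplace-Beltrami operator}

The $q$-weighted Bergman space is the completion of $H$ for the scalar product
$(\psi,\varphi)_\alpha=\int L_\varphi^*L_\psi\,dm_{\alpha,q}$. The Toeplitz
operator with symbol $f\in\D$ is multiplication by $f$ followed by the
orthogonal projection onto this space. Thus it is determined by
\begin{equation}\label{toep}
(T_f\psi,\varphi)_\alpha=\int L_\varphi^*fL_\psi\,dm_{\alpha,q},\qquad
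\psi,\varphi\in H.
\end{equation}
We shall see that $T_f$ has a finite matrix. The $q$-Berezin transform
$B_{q,\alpha}f\in\D'$ is the covariant symbol of $T_f$, which means that
\begin{equation}\label{ber}
\int B_{q,\alpha}f\cdot g\,d\nu_q=\frac{(p)_n}{(pt)_n}\tr(T_fT_gW)
\qquad\mbox{for all }g\in\D.
\end{equation}
Finally, the $q$-Laplace-Beltrami operator is defined, entrywise, by
\begin{equation}\label{lap}
\Delta_{n,q}=\frac{p^{-n}}{1-p}\,\frac{dB_{q,\alpha}}{dt}\Big|_{t=0}.
\end{equation}

\noindent{\bf Remark.} In \cite{SZ} a distribution is written as a sum of terms
$\mathbf{z}^{\underline{i}}f_{\underline{i},\underline{j}}
\mathbf{z}^{*\underline{j}}$, where $\underline{i},\underline{j}$ have disjoint
supports and $f_{\underline{i},\underline{j}}$ is a function of the numbers
$k_l=m_l+\ldots+m_n$. A delta function $f_{\underline{i},\underline{j}}$ gives
a non-zero multiple of a matrix unit, each matrix unit arises once, and
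$f_{\underline{0},\underline{0}}$ is the diagonal. With this identification,
(\ref{ints}) is \cite[(2.18), (3.3)]{SZ}, (\ref{ber}) is
\cite[(3.10), (3.11)]{SZ}, and (\ref{lap}) is \cite[(4.4)]{SZ}.

\section{Factorization of the $q$-Berezin transform}\label{s3}

Here we define the operators $X,Y,U,V$ and express $T_f$ and $B_{q,\alpha}$
through them.

\subsection{Four operators}

Let $R_i\psi=\psi z_i$ be right multiplication in $H$. It commutes with every
$L_\psi$, and
$$R_iv_{\m}=q^{m_1+\ldots+m_{i-1}}\sqrt{1-p^{m_i+1}}\;v_{\m+\varepsilon_i}.$$
Put $a_iv_{\m}=p^{m_1+\ldots+m_i}v_{\m}$, so that $a_0=1$ and $a_n=y$. From the
last formula we read off
\begin{gather}
R_iR_i^*=a_{i-1}-a_i,\qquad R_i^*R_i=a_{i-1}-pa_i,\qquad
R_i^*R_j=qR_jR_i^*\quad(i\ne j),\label{RR}\\
yR_i=pR_iy,\qquad WR_i^*=p^{n+1-i}R_i^*W.\label{Ry}
\end{gather}
For $f\in\D'$ define
$$Xf=q^{-n}\sum_{i=1}^np^{i-1}R_i^*fR_i,\quad
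Yf=q^n\sum_{i=1}^nR_ifR_i^*,\quad Uf=q^nyf,\quad Vf=q^nfy.$$
All four operators preserve $\D$. Also $Xf_0=0$, and $X^kf=0$ for $f\in\D$ and
large $k$. By (\ref{RR}), the sums $\sum R_iR_i^*=1-y$ and
$\sum p^{i-1}R_i^*R_i=1-p^ny$ telescope. Hence
$Yf_k=q^n(1-p^{k+1})f_{k+1}$ and $X(g(y))=q^{-n}(1-p^ny)g(py)$, and by
induction
\begin{equation}\label{rad}
Y^kf_0=q^{nk}(p)_kf_k,\qquad X^k1=q^{-nk}(p^ny)_k,
\end{equation}
where $1$ is the identity matrix.

\begin{proposition}\label{four}
i) The operators $U$ and $V$ commute, and
\begin{gather}
XU=pUX,\quad XV=pVX,\quad UY=pYU,\quad VY=pYV,\label{qc}\\
XY-pYX=(1-p)(1-UV).\label{xy}
\end{gather}

ii) If one of the distributions $f,g$ is finite, then
$$\int Xf\cdot g\,d\nu_q=\int f\cdot Yg\,d\nu_q,\qquad
\int Yf\cdot g\,d\nu_q=\int f\cdot Xg\,d\nu_q.$$

iii) On $L^2(d\nu_q)$ the four operators are contractions, $Y=X^*$, and $U,V$
are self-adjoint.
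\end{proposition}

\pf i) Clearly $UV=VU$, and (\ref{qc}) follows from $yR_i=pR_iy$ and its
adjoint. Next,
$$(XY-pYX)f=\sum_{i,j}p^{i-1}\left(R_i^*R_jfR_j^*R_i-
pR_jR_i^*fR_iR_j^*\right).$$
By (\ref{RR}) the bracket vanishes for $i\ne j$, while for $i=j$ it equals
$$(a_{i-1}-pa_i)f(a_{i-1}-pa_i)-p(a_{i-1}-a_i)f(a_{i-1}-a_i)
=(1-p)(a_{i-1}fa_{i-1}-pa_ifa_i).$$
The sum telescopes to $(1-p)(f-p^nyfy)$, which is (\ref{xy}).

ii) By (\ref{Ry}), $\tr(R_i^*fR_igW)=p^{n+1-i}\tr(fR_igR_i^*W)$. Multiplying by
$q^{-n}p^{i-1}$ and summing gives the first identity. The second follows by
complex conjugation, since $X$ and $Y$ commute with $f\mapsto f^*$.

iii) The operators $U,V$ are diagonal in the basis of matrix units, with
eigenvalues in $(0,1)$. By (\ref{Ry}),
$(Yf)W^{1/2}=\sum_iq^{i-1}R_i(fW^{1/2})R_i^*$, so $Y$ is bounded. By ii), its
adjoint is $X$. Now (\ref{xy}) gives $\|Y\|^2\le p\|Y\|^2+1-p$, that is,
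$\|Y\|\le1$. \fin

\subsection{Toeplitz operators and their covariant symbols}

\begin{proposition}\label{tf}
For $f\in\D$, the matrix of the Toeplitz operator is
$$T_f=(pt)_\infty\,E(sU)E(sX)f\in\D.$$
\end{proposition}

\pf By (\ref{rad}), the weight in (\ref{ints}) is
$$y^{\alpha+n+1}=\sum_k(sq^n)^kf_k=\sum_k\frac{s^k}{(p)_k}Y^kf_0.$$
Let $g$ be bounded. Proposition \ref{four} ii) gives
$\int g\cdot Y^kf_0\,d\nu_q=(p)_n\langle(X^kg)v_{\underline0},
v_{\underline0}\rangle$, and therefore
$$\int g\,dm_{\alpha,q}=(pt)_n\sum_k\frac{s^k}{(p)_k}
\langle(X^kg)v_{\underline0},v_{\underline0}\rangle.$$
Take $g=L_\varphi^*fL_\psi$, with $f$ finite or $f=1$. Left and right
multiplications commute, so $X^kg=L_\varphi^*(X^kf)L_\psi$. Thus
\begin{equation}\label{form}
\int L_\varphi^*fL_\psi\,dm_{\alpha,q}=(pt)_n\sum_k\frac{s^k}{(p)_k}
\langle(X^kf)\psi,\varphi\rangle.
\end{equation}
For $f=1$, formulas (\ref{rad}) and (\ref{binom}) turn this into
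$$(\psi,\varphi)_\alpha=(pt)_n\langle G\psi,\varphi\rangle,\qquad
G=\sum_k\frac{(p^ny)_k}{(p)_k}(pt)^k=\frac{(sq^ny)_\infty}{(pt)_\infty}.$$
Comparing with (\ref{form}) for $f\in\D$, we see that the finite matrix
$G^{-1}\cdot E(sX)f$ satisfies (\ref{toep}). It remains to note that left
multiplication by $G^{-1}$ is the operator $(pt)_\infty E(sU)$. \fin

For $|s|<1$, define a bounded invertible operator on $L^2(d\nu_q)$ by
$$F(s)=E(sY)E(sU)E(sV)E(sX).$$

\begin{proposition}\label{fact}
On finite functions, $B_{q,\alpha}=(pt)_\infty(p^{n+1}t)_\infty\,F(s)$.
\end{proposition}

\pf In the product $T_fT_g$, the diagonal matrix $E(sq^ny)$ which multiplies
$E(sX)g$ from the left can be regarded as multiplying $T_f$ from the right.
Hence
$$T_fT_g=(pt)_\infty^2\,\bigl(E(sU)E(sV)E(sX)f\bigr)\cdot\bigl(E(sX)g\bigr).$$
By Proposition \ref{four} ii), the right-hand side of (\ref{ber}) equals
$$\frac1{(pt)_n}\int T_fT_g\,d\nu_q=
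\frac{(pt)_\infty^2}{(pt)_n}\int F(s)f\cdot g\,d\nu_q,$$
and $(pt)_\infty/(pt)_n=(p^{n+1}t)_\infty$. \fin

\section{$q$-Berezin transform as a function of the Laplacian}\label{s4}

We now show that $F(s)$ is a function of the single bounded self-adjoint
operator
$$J=X+Y+U+V.$$

\subsection{A $q$-difference equation}

\begin{proposition}\label{diff}
For $|s|<1$ one has $(1-sJ+s^2)F(s)=F(ps)$.
\end{proposition}

\pf Induction on $k\ge1$, using (\ref{qc}) and (\ref{xy}), gives
\begin{equation}\label{xyk}
XY^k=p^kY^kX+(1-p^k)Y^{k-1}(1-p^{k-1}UV).
\end{equation}
Multiply by $s^k/(p)_k$ and sum over $k$. The result is the first of the
identities
\begin{align*}
(X-s)E(sY)&=E(psY)(X-sUV),\\
(U+V)E(sY)&=E(psY)(U+V),\\
(1-sY)E(sY)&=E(psY).
\end{align*}
The other two follow from (\ref{qc}) and from $(1-x)E(x)=E(px)$. Since
$1-sJ+s^2=(1-sY)-s(U+V)-s(X-s)$, they combine into the first line below:
\begin{align*}
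(1-sJ+s^2)\,E(sY)&=E(psY)\,\bigl[(1-sU)(1-sV)-sX\bigr],\\
\bigl[(1-sU)(1-sV)-sX\bigr]\,E(sU)E(sV)&=E(psU)E(psV)\,(1-sX),\\
(1-sX)\,E(sX)&=E(psX).
\end{align*}
The second and third lines again use only (\ref{qc}) and $(1-x)E(x)=E(px)$.
Applying the three lines in turn proves the proposition. \fin

\subsection{The product formula}

\begin{proposition}\label{main}
The spectrum of $J$ lies in $[-2,2]$, and
\begin{equation}\label{DJ}
\Delta_{n,q}=\frac{q^{2-n}}{(1-p)^2}\,(J-q^n-q^{-n}).
\end{equation}
The $q$-Berezin transform extends to a bounded, positive and invertible
operator on $L^2(d\nu_q)$, given by the norm convergent product
\begin{equation}\label{prod}
B_{q,\alpha}=(pt)_\infty(p^{n+1}t)_\infty
\prod_{k=0}^\infty\left(1-p^ksJ+p^{2k}s^2\right)^{-1}.
\end{equation}
\end{proposition}

\pf Since $F(s)$ and $F(ps)$ are invertible, so is $1-sJ+s^2$ whenever
$-1<s<1$. The numbers $s+s^{-1}$ fill $\mathbb{R}\setminus[-2,2]$, which proves
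the claim about the spectrum. Iterating Proposition \ref{diff}, we get
$$F(s)=\prod_{k=0}^{N-1}\left(1-p^ksJ+p^{2k}s^2\right)^{-1}F(p^Ns),$$
and $F(p^Ns)\to1$ in norm. With Proposition \ref{fact} this gives
(\ref{prod}), in which all the factors are positive and commute. Finally, the
operator in Proposition \ref{fact} is a norm convergent power series in
$s=q^{n+2}t$, beginning with $1+\frac{s}{1-p}(J-q^n-q^{-n})$. So (\ref{DJ})
follows from (\ref{lap}). \fin

\noindent{\bf Remark.} Substituting (\ref{DJ}) into (\ref{prod}) yields
$$B_{q,\alpha}=\prod_{k=1}^\infty\left(1-\frac{(1-p)^2p^{\alpha+k+n-1}}
{(1-p^{\alpha+k})(1-p^{\alpha+k+n})}\,\Delta_{n,q}\right)^{-1}.$$
As $q\to1$, the coefficient of $\Delta_{n,q}$ tends to
$1/((\alpha+k)(\alpha+k+n))$, as in the classical product formula
\cite{B,P}.

\section{$q$-Spherical transform and asymptotic expansion}\label{s5}

It remains to translate Proposition \ref{main} into the language of
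\cite[Section 5]{SZ}.

\subsection{Al-Salam-Chihara polynomials}

Let $x=\cos\theta$. The Al-Salam-Chihara polynomials
$Q_k(x)=Q_k(x;q^n,q^n|p)$ are defined by
\begin{equation}\label{Q}
Q_k(x)=\frac{(p^n)_k}{q^{nk}}\sum_{l=0}^k\frac{(p^{-k})_l\,p^l}{(p^n)_l(p)_l}
\prod_{m=0}^{l-1}\left(1-2q^np^mx+p^{2m+n}\right).
\end{equation}
We quote their recurrence, orthogonality relation and generating function from
\cite[Section 3.8]{KS}:
\begin{gather}
2xQ_k=Q_{k+1}+2q^np^kQ_k+(1-p^k)(1-p^{n+k-1})Q_{k-1},\label{rec}\\
\frac1{2\pi}\int_0^\pi Q_kQ_l\,w(\theta)\,d\theta=
\frac{\delta_{kl}}{(p^{k+1})_\infty(p^{n+k})_\infty},\qquad
w(\theta)=\frac{|(e^{2i\theta})_\infty|^2}{|(q^ne^{i\theta})_\infty|^4},
\label{ort}\\
\sum_{k\ge0}\frac{s^k}{(p)_k}Q_k(x)=
\frac{(sq^n)_\infty^2}{(se^{i\theta})_\infty(se^{-i\theta})_\infty},
\qquad|s|<1.\label{gen}
\end{gather}

\subsection{The radial part}

Put $\theta=h\rho/2$ with $0\le\rho\le2\pi/h$, so that
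$q^{i\rho}=e^{-i\theta}$. The spherical function of \cite{SZ} is the radial
distribution $\phi_\rho(y)$ whose value at $y=p^k$ is the sum over $l$ in
(\ref{Q}). The $q$-spherical transform of a finite radial function is
$\mathscr{F}f(\rho)=\int f\phi_\rho\,d\nu_q$. The Plancherel measure of
\cite{SZ} is
$$d\mu=\frac{h}{4\pi(1-p^n)}\,\frac{d\rho}{|c(\rho)|^2},\qquad
c(\rho)=\frac{\Gamma_p(n)\Gamma_p(i\rho)}{\Gamma_p(\frac{n+i\rho}2)^2}
=\frac{(q^{n+i\rho})_\infty^2}{(p^n)_\infty(q^{2i\rho})_\infty}.$$
In other words, $d\mu=\frac{(p^n)_\infty^2}{2\pi(1-p^n)}\,w(\theta)\,d\theta$.
The next statement is \cite[Proposition 5.1]{SZ}.

\begin{proposition}\label{uu}
The restriction $B^{(\mathrm{r})}_{q,\alpha}$ of the $q$-Berezin transform to
finite radial functions extends to a bounded self-adjoint operator on
$\mathcal{L}^2_{n,q}$, which is a function of the radial part of
$\Delta_{n,q}$. The transform $\mathscr{F}$ extends to a unitary operator from
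$\mathcal{L}^2_{n,q}$ onto $L^2(d\mu)$, and
$\mathscr{F}B^{(\mathrm{r})}_{q,\alpha}\mathscr{F}^{-1}$ is multiplication by
$$b_{q,\alpha}(\rho)=
\frac{(q^{2+2\alpha};q^2)_\infty\,(q^{2n+2+2\alpha};q^2)_\infty}
{(q^{n+2+2\alpha+i\rho};q^2)_\infty\,(q^{n+2+2\alpha-i\rho};q^2)_\infty}.$$
\end{proposition}

\pf The functions $u_k=Y^kf_0=q^{nk}(p)_kf_k$ form an orthogonal basis of
$\mathcal{L}^2_{n,q}$. By Proposition \ref{four} ii) and (\ref{rad}),
$$\int u_k\,d\nu_q=\int X^k1\cdot f_0\,d\nu_q=(p)_n\,q^{-nk}(p^n)_k.$$
Hence $\mathscr{F}u_k=(p)_nQ_k$ and $\|u_k\|^2=(p)_n(p)_k(p^n)_k$. By
(\ref{ort}), the polynomials $(p)_nQ_k$ are orthogonal in $L^2(d\mu)$ and have
the same norms. They span a dense subspace, so $\mathscr{F}$ is unitary.

Applying (\ref{xyk}) to $f_0$, we obtain
$$Ju_k=u_{k+1}+2q^np^ku_k+(1-p^k)(1-p^{n+k-1})u_{k-1},$$
where the last term is absent for $k=0$. So $\mathcal{L}^2_{n,q}$ reduces $J$,
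and by (\ref{rec}) the transform $\mathscr{F}$ turns $J$ into multiplication by
$2\cos\theta$. Now restrict Proposition \ref{main} to $\mathcal{L}^2_{n,q}$.
At $J=2\cos\theta$ the product over $k$ in (\ref{prod}) equals
$1/\bigl((sq^{i\rho})_\infty(sq^{-i\rho})_\infty\bigr)$, which gives
$b_{q,\alpha}(\rho)$. \fin

\subsection{Asymptotic expansion}

The following is \cite[Proposition 5.5]{SZ}, with convergence in $\D'$ improved
to convergence in operator norm.

\begin{proposition}\label{as}
On $L^2(d\nu_q)$, and in particular on every finite function,
$$B_{q,\alpha}=(pt)_n\sum_{j=0}^\infty t^jp^j\,
\frac{(p^{j+1})_{n-1}}{(p)_{n-1}}\,\Pi_j(\Delta_{n,q}),$$
where the series converges in operator norm and
$$\Pi_j(\lambda)=\sum_{l=0}^j\frac{(p^{-j})_l\,p^l}{(p^n)_l(p)_l}
\prod_{m=0}^{l-1}\left((1-p^m)(1-p^{m+n})-p^{m+n-1}(1-p)^2\lambda\right).$$
\end{proposition}

\pf The right-hand side of (\ref{gen}) is holomorphic in $s$, and bounded for
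$x\in[-1,1]$ and $|s|\le r<1$. By Cauchy's estimates, the series (\ref{gen})
converges uniformly in $x\in[-1,1]$. We may therefore substitute $x=J/2$, and
(\ref{prod}) becomes
$$B_{q,\alpha}=(pt)_n\sum_j\frac{s^j}{(p)_j}\,Q_j(J/2).$$
By (\ref{DJ}),
$$1-q^np^mJ+p^{2m+n}=(1-p^m)(1-p^{m+n})-p^{m+n-1}(1-p)^2\Delta_{n,q},$$
so (\ref{Q}) says that $Q_j(J/2)=q^{-nj}(p^n)_j\,\Pi_j(\Delta_{n,q})$. Finally,
$sq^{-n}=pt$ and $(p^n)_j/(p)_j=(p^{j+1})_{n-1}/(p)_{n-1}$. \fin

\section{Conclusion}

Both results of \cite[Section 5]{SZ} have been obtained from the factorization
in Proposition \ref{fact} and the relations (\ref{qc}), (\ref{xy}). The
argument treats radial and non-radial functions alike, which is why the
quantum group is not needed to pass from the former to the latter. For the
same reason it gives the boundedness of $B_{q,\alpha}$ on all of
$L^2(d\nu_q)$, and the explicit formula (\ref{DJ}) for the full
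$q$-Laplace-Beltrami operator. It does not reprove the
$U_q\mathfrak{su}_{n,1}$-invariance of these operators, which is a separate
result of \cite{SZ}. It would be interesting to know whether the Berezin
transform on quantum matrix balls of higher rank admits a similar
factorization.

\end{document}
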